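\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\newcommand{\ep}{\varepsilon}
\newcommand{\re}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\Ar}{\mathcal{A}}
\newcommand{\step}[1]{\paragraph{\textmd{\textit{#1}}}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\title{The Kirchhoff equation in the energy space: quasi-analytic tails, short spectral gaps, and lacunary spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $R(\rho)$ be the energy that an initial datum carries above the frequency $\rho$. Ghisi and Gobbino showed that the Kirchhoff equation has a global, energy preserving solution in the energy space if $R(\rho)$ is super-exponentially small along a sequence. We extend their theorem in three ways.

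First, it is enough that $\int^{\infty}\rho^{-2}\log R(\rho)\,d\rho=-\infty$. In this case the solution is also unique and stable among weak solutions that satisfy the energy inequality.

Second, for regular nonlinearities, exponential smallness is needed only in a short window above $\rho$. For the classical equation it is enough that, along a sequence, the window $(\rho,C\rho\log\rho]$ is empty and $R(\rho)=O(1/\rho)$, where $C$ depends on the energy.

Third, if the frequencies of the operator satisfy $\lambda_{k+1}\geq\lambda_{k}^{5}$, then every datum in the energy space has a global, energy preserving solution.

\bigskip
\noindent{\bf Mathematics Subject Classification 2020 (MSC2020):} 35L90, 35L72, 35D30, 70H11.
\end{abstract}

\section{Introduction}

Given a nonnegative self-adjoint operator $A$ on a real Hilbert space $H$, we study the abstract Kirchhoff equation
\begin{equation}
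u''(t)+m\left(|A^{1/2}u(t)|^{2}\right)Au(t)=f(t)
\label{eqn}
\end{equation}
with initial conditions
\begin{equation}
u(0)=u_{0},\qquad\qquad u'(0)=u_{1}.
\label{data}
\end{equation}
The model for a vibrating string corresponds to $A=-\partial_{x}^{2}$ and $m(\sigma)=1+\sigma$. Our interest is in the case $f=0$, which is assumed in this introduction unless otherwise stated. The forcing term is kept in order to discuss optimality.

Let $M(\sigma):=\int_{0}^{\sigma}m(s)\,ds$. The standing assumption on the nonlinearity is that
\begin{equation}
m:[0,+\infty)\to(0,+\infty)\text{ is locally Lipschitz continuous, and }M(+\infty)=+\infty.
\label{hp:m}
\end{equation}
The Hamiltonian
\[
E(t):=|u'(t)|^{2}+M\left(|A^{1/2}u(t)|^{2}\right)
\]
makes sense in the energy space $D(A^{1/2})\times H$, whereas the classical local theory needs data in $D(A^{3/4})\times D(A^{1/4})$ (see~\cite{AP}).

\step{Global solutions for large data}

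Within the classical theory, global solutions are known for analytic data~\cite{Bernstein}, for quasi-analytic data~\cite{Nishihara,GG-qa}, and for the spectral gap data of Manfrin~\cite{M02,M05}, whose classes were extended in~\cite{H06,GG-gap,H15}.

Ghisi and Gobbino~\cite{GG} obtained the first result in the energy space. Write $\lambda_{k}^{2}$ for the eigenvalues of $A$. They constructed a global weak solution with constant Hamiltonian whenever
\begin{equation}
\sum_{i>k}\left(\langle u_{1},e_{i}\rangle^{2}+\lambda_{i}^{2}\langle u_{0},e_{i}\rangle^{2}\right)\leq k^{-2}\exp(-k\lambda_{k})
\qquad\text{for infinitely many }k,
\label{hp:GG}
\end{equation}
where $\{e_{i}\}$ is the corresponding orthonormal basis. They left open uniqueness and, apart from a special case, continuous dependence. More recently Campos, Killip and Vi\c{s}an~\cite{CKV} proved existence in the whole energy space for the Pohozaev nonlinearities $(1\pm\sigma)^{-2}$, by means of conservation laws that are specific to those models.

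\step{Our contribution}

Let $R(\rho)$ denote the energy of the datum above the frequency $\rho$. We reach the conclusion of~\cite{GG} in three situations, in which less and less decay is required of $R$.
\begin{itemize}
\item In Theorem~\ref{thm:qa} we replace (\ref{hp:GG}) by the divergence of the logarithmic integral of $R$. This condition is implied both by (\ref{hp:GG}) and by quasi-analyticity, and it implies no regularity beyond the energy space. We also prove uniqueness and continuous dependence among weak solutions that satisfy the energy inequality. Proposition~\ref{prop:opt} addresses the optimality of the condition for the forced equation.

\item In Theorem~\ref{thm:gap} we assume that $m$ is at least of class $C^{2}$, and we ask for exponential smallness only near the frequency $\rho$. The rest of the tail has to be just polynomially small. If the datum has true gaps, then $R(\rho)=O(1/\rho)$ along the gaps is enough.

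\item In Theorem~\ref{thm:lac} we assume that the spectrum of $A$ is lacunary, and we assume nothing about the datum. To our knowledge, this is the first existence result in the whole energy space for an unbounded operator and a general nonlinearity.
\end{itemize}

\step{Overview of the technique}

We regard a frequency $\rho$ with a small tail as a barrier against the flow of energy. What wears the barrier down is the time integral of $a_{\rho}(t)$, the norm in $D(A)\times D(A^{1/2})$ of the part of the solution below $\rho$. Estimating $a_{\rho}$ by a multiple of $\rho$ leads to (\ref{hp:GG}), under which a single barrier resists on the whole time interval. However, $a_{\rho}$ is much smaller than $\rho$ as long as a lower barrier is still standing. Lemma~\ref{lemma:barriers} turns this remark into the statement that the resistance times of different barriers add up.

In Theorem~\ref{thm:qa} each barrier is controlled through the modified Hamiltonian of~\cite{GG}, rewritten so that it applies to weak solutions. In Theorem~\ref{thm:gap} we replace this energy by an adiabatic invariant of the tail. Its correction terms play the role of the higher order diagonalization of~\cite{M05,H06,H15}. They are built from the low frequencies only, because the full coefficient $m(|A^{1/2}u|^{2})$ may have no time derivative. In Theorem~\ref{thm:lac} we average out the components one by one, starting from the highest. Each step produces a Kirchhoff equation with one component less and a slightly different nonlinearity.

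\step{Structure of the paper}

Section~\ref{sec:statements} contains the definitions and the results. Sections~\ref{sec:qa} to~\ref{sec:lac} contain the proofs, in the same order. Section~\ref{sec:final} lists what we do not prove.

\section{Statements}\label{sec:statements}

By the spectral theorem we can identify $H$ with a space $L^{2}(\mathcal{M},d\xi)$, in such a way that $A$ is the multiplication by $\lambda(\xi)^{2}$ for a measurable function $\lambda\geq 0$, which we call frequency. We denote by $P_{\rho}$ the projection onto the frequencies $\lambda\leq\rho$, and we set $Q_{\rho}:=I-P_{\rho}$. We write
\[
\|(v_{0},v_{1})\|^{2}:=|v_{1}|^{2}+|A^{1/2}v_{0}|^{2},
\qquad\qquad
\|u(t)\|:=\|(u(t),u'(t))\|.
\]
The energy density and the tail of the datum are
\[
\E_{0}(\xi):=u_{1}(\xi)^{2}+\lambda(\xi)^{2}u_{0}(\xi)^{2},
\qquad\qquad
R(\rho):=\int_{\{\lambda>\rho\}}\E_{0}(\xi)\,d\xi.
\]

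\begin{defn}[Weak, admissible and conservative solutions]
Let $f\in L^{1}((0,T),H)$. A \emph{weak solution} to (\ref{eqn}) on $[0,T]$ is a function
\[
u\in C^{0}([0,T],D(A^{1/2}))\cap C^{1}([0,T],H)
\]
such that, for every $\rho>0$, the function $P_{\rho}u'$ is absolutely continuous and
\[
(P_{\rho}u)''+m\left(|A^{1/2}u|^{2}\right)AP_{\rho}u=P_{\rho}f
\qquad\text{almost everywhere}.
\]
We call it \emph{admissible} if
\begin{equation}
E(t)\leq E(0)+2\int_{0}^{t}\langle f(s),u'(s)\rangle\,ds\qquad\forall t\in[0,T],
\label{admissible}
\end{equation}
and \emph{conservative} if (\ref{admissible}) is always an equality. A solution is \emph{global} if it is defined for $t\geq 0$ and has the required properties for every $T$.
\end{defn}

Letting $\rho\to+\infty$, one sees that these weak solutions are the same as those defined in~\cite{GG} through test functions. In the first result we adopt the convention that $\log 0=-\infty$.

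\begin{thm}[Well-posedness for quasi-analytic tails]\label{thm:qa}
Assume (\ref{hp:m}). Let $(u_{0},u_{1})\in D(A^{1/2})\times H$ and $f\in L^{1}_{\mathrm{loc}}([0,+\infty),H)$, and suppose that for every $T>0$
\begin{equation}
\int_{1}^{+\infty}\frac{\log R_{T}(\rho)}{\rho^{2}}\,d\rho=-\infty,
\quad\text{where}\quad
R_{T}(\rho):=R(\rho)+\Big(\int_{0}^{T}|Q_{\rho}f(t)|\,dt\Big)^{2}.
\label{hp:log}
\end{equation}
Then the following statements hold.
\begin{enumerate}
\item[(1)] \emph{(Existence)} Problem (\ref{eqn})--(\ref{data}) has a global conservative solution $u$.
\item[(2)] \emph{(Uniqueness)} Every admissible solution to the same problem on an interval $[0,T]$ coincides with $u$.
\item[(3)] \emph{(Stability)} Consider any sequence of admissible solutions on $[0,T]$ whose initial data tend to $(u_{0},u_{1})$ in $D(A^{1/2})\times H$, and whose forcing terms tend to $f$ in $L^{1}((0,T),H)$. This sequence tends to $u$ in $C^{0}([0,T],D(A^{1/2}))\cap C^{1}([0,T],H)$.
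\end{enumerate}
\end{thm}

The approximating data in statement~(3) are not required to satisfy (\ref{hp:log}).

\begin{rmk}[Comparison with known classes]
Let $f=0$, so that $R_{T}=R$. If the inequality in (\ref{hp:GG}) holds for some $k$, then $R(\rho)\leq\exp(-k\lambda_{k})$ for $\rho\geq\lambda_{k}$, and the integral in (\ref{hp:log}) over $[\lambda_{k},+\infty)$ is at most $-k$. Hence Theorem~\ref{thm:qa} contains the main theorem of~\cite{GG}. The quasi-analytic data of~\cite{GG-qa} satisfy $R(\rho)\leq C\exp(-\phi(\rho))$ with $\int^{\infty}\phi(\rho)\rho^{-2}\,d\rho=+\infty$, so they are covered as well.

For an example outside both classes, take frequencies with $\ell_{k+1}\geq\exp(\ell_{k})$, and a datum with $R(\rho)=\exp(-\ell_{k}/k)$ for $\ell_{k}\leq\rho<\ell_{k+1}$. Condition (\ref{hp:log}) holds because $\sum 1/k$ diverges. Condition (\ref{hp:GG}) fails because $\rho^{-1}\log R(\rho)\to 0$. The datum does not belong to $D(A^{\alpha+1/2})\times D(A^{\alpha})$ for any $\alpha>0$.
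\end{rmk}

To discuss optimality we need the following notion from~\cite{GG-road}. Given $\nu>1$, a \emph{heteroclinic connection} is a nonzero solution on $\re$ to the system
\begin{equation}
x''+m(x^{2}+\nu y^{2})x=0,\qquad\qquad y''+\nu\, m(x^{2}+\nu y^{2})y=0,
\label{two-modes}
\end{equation}
such that $(y,y')$ decays exponentially as $t\to-\infty$, and $(x,x')$ decays exponentially as $t\to+\infty$. According to~\cite[Theorem~1.1]{GG-billiards}, such a connection exists for some $\nu>1$ and some smooth bounded $m$ with positive infimum. That preprint is described by its authors as preliminary, so we keep the connection as a hypothesis. Our three theorems do not depend on it.

\begin{prop}[Optimality for the forced equation]\label{prop:opt}
Assume (\ref{hp:m}), and assume that (\ref{two-modes}) has a heteroclinic connection. Let $Ae_{k}=\nu^{k}e_{k}$, where $\{e_{k}\}_{k\geq 0}$ is an orthonormal basis of $H$. Let $\Theta:[1,+\infty)\to(0,1]$ be any nonincreasing function with
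\[
\int_{1}^{+\infty}\frac{\log\Theta(\rho)}{\rho^{2}}\,d\rho>-\infty.
\]
Then there exist a datum and a forcing term $f\in L^{1}((0,+\infty),H)$, with $R_{T}(\rho)\leq\Theta(\rho)$ for all $T>0$ and $\rho\geq 1$, for which no global admissible solution exists.
\end{prop}

In the remaining results $f=0$. We consider two kinds of profiles $\gamma$, and with each $\rho\geq 3$ we associate the frequency $\rho^{*}\geq\rho$ defined by $\gamma(\rho^{*}/\rho)=1/\rho$:
\begin{align}
\gamma(x)&=x^{-p}, & \rho^{*}&=\rho^{1+1/p}, & &p\geq 1\text{ an integer},
\label{gamma:p}\\
\gamma(x)&=\exp(-\kappa x), & \rho^{*}&=\kappa^{-1}\rho\log\rho, & &0<\kappa\leq 1.
\label{gamma:an}
\end{align}

\begin{defn}[Gap data with profile $\gamma$]
A pair $(u_{0},u_{1})\in D(A^{1/2})\times H$ is a \emph{gap datum with profile $\gamma$} if there exist two sequences with
\begin{equation}
\ell_{1}\geq 3,\qquad \ell_{k+1}\geq 2\ell_{k},\qquad 0\leq\eta_{k}\leq 1,\qquad\sum_{k}\eta_{k}=+\infty,
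\label{hp:seq}
\end{equation}
such that either
\begin{equation}
\sup_{k}\ \ell_{k}^{*}\int_{\{\lambda>\ell_{k}\}}\exp\big(\eta_{k}\ell_{k}\,\gamma(\lambda/\ell_{k})\big)\,\E_{0}\,d\xi<+\infty,
\label{hp:weighted}
\end{equation}
or
\begin{equation}
R(\ell_{k})=R(\ell_{k}^{*})\ \text{ for every }k,
\qquad\text{and}\qquad
\sup_{k}\ \eta_{k}\ell_{k}R(\ell_{k})<+\infty.
\label{hp:true-gap}
\end{equation}
\end{defn}

\begin{thm}[Short gaps and polynomial tails]\label{thm:gap}
Assume (\ref{hp:m}) and $f=0$. Problem (\ref{eqn})--(\ref{data}) has a global conservative solution in each of the following cases.
\begin{enumerate}
\item[(1)] The function $m$ is of class $C^{p+1}$, and $(u_{0},u_{1})$ is a gap datum with profile (\ref{gamma:p}).
\item[(2)] The function $m$ is real analytic on $[0,+\infty)$, and $(u_{0},u_{1})$ is a gap datum with profile (\ref{gamma:an}) for some $\kappa\leq\kappa_{0}$. Here $\kappa_{0}>0$ depends only on $m$ and on an upper bound for $\|(u_{0},u_{1})\|$.
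\end{enumerate}
\end{thm}

\begin{rmk}[Examples of gap data]
Let $m$ be analytic. Suppose that, for an unbounded set of values of $\ell$, the datum has no component in $(\ell,\ell\log^{2}\ell]$ and $R(\ell)\leq 1/\ell$. Then (\ref{hp:true-gap}) holds with $\eta_{k}=1$ for every $\kappa$, so the theorem applies regardless of the size of the datum.

Next let $m$ be smooth, and let the datum be in $D(A^{\alpha+1/2})\times D(A^{\alpha})$ with $0<\alpha<1/4$. Then $R(\rho)=O(\rho^{-4\alpha})$, so infinitely many gaps of the form $(\ell,\ell^{1/(4\alpha)}]$ with $\ell\to+\infty$ are enough. To deduce (\ref{hp:GG}) from the same regularity one needs gaps of exponential length.

Finally, the classes of~\cite{M02,M05,H06} require that, for some $\eta>0$, the integrals of $x^{p+1}\exp(\eta\ell x^{-p})\,\E_{0}$ over $\{x:=\lambda/\ell\geq 1\}$ are bounded along a sequence $\ell\to+\infty$ (see~\cite[Section~1]{H15}). Since $x^{p+1}\exp(\eta\ell x^{-p}/2)$ is at least a constant times $\ell^{1+1/p}$, these data satisfy (\ref{hp:weighted}) with $\eta_{k}$ constant. Condition (\ref{hp:weighted}) removes the unbounded factor $x^{p+1}$, and it allows $\eta_{k}\to 0$.
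\end{rmk}

\begin{thm}[All data for lacunary spectra]\label{thm:lac}
Assume (\ref{hp:m}) and $f=0$. Let $\{e_{k}\}_{k\geq 1}$ be an orthonormal basis of $H$ with $Ae_{k}=\lambda_{k}^{2}e_{k}$, where $\{\lambda_{k}\}$ is nonnegative, nondecreasing and unbounded, and
\[
\lambda_{k+1}\geq\lambda_{k}^{5}\qquad\text{for every large enough }k.
\]
Then problem (\ref{eqn})--(\ref{data}) has a global conservative solution for every $(u_{0},u_{1})\in D(A^{1/2})\times H$.
\end{thm}

For a general operator, Theorem~\ref{thm:lac} can be applied in the closed span of a sequence of eigenvectors. For the string on $(0,\pi)$ it covers all finite energy data whose sine series involve only frequencies $n_{k}$ with $n_{k+1}\geq n_{k}^{5}$, however slowly the coefficients decay.

\section{Proof of Theorem~\ref{thm:qa}}\label{sec:qa}

\step{Notation and basic estimates}

We call \emph{Galerkin solution} the solution $u_{n}$ with data $(P_{n}u_{0},P_{n}u_{1})$ and forcing term $P_{n}f$. It solves an ordinary differential equation in $P_{n}H$, it is conservative, and it is global by the bound below.

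Fix $T>0$. Inequality (\ref{admissible}) implies that $E(t)^{1/2}\leq E(0)^{1/2}+\int_{0}^{t}|f|$. All the solutions that we consider are admissible, with data and forcing terms in a fixed bounded set. Since $M(+\infty)=+\infty$, they satisfy
\[
\|u(t)\|\leq B\qquad\forall t\in[0,T]
\]
for a common constant $B$, which does not depend on $T$ if there is no forcing. On $[0,(B+1)^{2}]$ the function $m$ has a Lipschitz constant $L$ and takes its values in an interval $[\mu_{1},\mu_{2}]$, with $0<\mu_{1}\leq 1\leq\mu_{2}$. In this section the constants $C$ depend only on $m$ and $B$.

Given a solution $u$ and a frequency $\rho$, we set
\begin{gather*}
s:=P_{\rho}u,\qquad r:=Q_{\rho}u,\qquad\varphi:=|A^{1/2}s|^{2},\qquad\psi:=|A^{1/2}r|^{2},\\
c:=m(\varphi+\psi),\qquad q:=m(\varphi),\qquad\tau_{\rho}:=\|r\|^{2},\qquad a_{\rho}:=\left(|A^{1/2}s'|^{2}+|As|^{2}\right)^{1/2}.
\end{gather*}
Since $\varphi'=2\langle As,s'\rangle$, we have
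\begin{equation}
a_{\rho}\leq B\rho,\qquad\quad|\varphi'|\leq 2Ba_{\rho},\qquad\quad|c-q|\leq L\tau_{\rho}.
\label{basic}
\end{equation}
Splitting the frequencies at $\rho$, we also find that
\begin{equation}
a_{\rho'}\leq a_{\rho}+\rho'\,\tau_{\rho}^{1/2}\qquad\forall\rho'\geq\rho.
\label{a-split}
\end{equation}

\step{Two elementary lemmas}

The first lemma selects barriers of heights $4^{j}$.

\begin{lemma}\label{lemma:select}
Assume (\ref{hp:seq}). For $j\geq 1$ let $k(j)$ be the least index $k$ with $\eta_{k}\ell_{k}\geq 4^{j}$, and set $\rho_{j}:=\ell_{k(j)}$. Then $\{\rho_{j}\}$ is well defined and nondecreasing, $\rho_{j}\geq 4^{j}$, and $\sum_{j}4^{j}/\rho_{j}=+\infty$.
\end{lemma}

\begin{proof}
For every $N$, the indices with $\eta_{k}\ell_{k}\leq N$ give a finite contribution to $\sum\eta_{k}$, because $\sum 1/\ell_{k}$ converges. In particular $k(j)$ exists. The indices with $4^{j}\leq\eta_{k}\ell_{k}<4^{j+1}$ satisfy $k\geq k(j)$, so their contribution is at most $4^{j+1}\cdot 2/\rho_{j}$. Therefore $\sum 4^{j}/\rho_{j}$ diverges. The other claims are immediate.
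\end{proof}

The second lemma says that these barriers cannot all fall before time $T$.

\begin{lemma}\label{lemma:barriers}
Let $J$ be a finite set of positive integers, and let $\ep$, $B_{0}$, $\rho_{j}$, $\theta_{j}$ be positive numbers. For $j\in J$ let $b_{j}:[0,T]\to[0,B_{0}\rho_{j}]$ be continuous, and set $Y_{j}(t):=\int_{0}^{t}b_{j}$. Assume that, for all $i<j$ in $J$ and all $t\in[0,T]$,
\begin{equation}
Y_{i}(t)<\ep 4^{i}\quad\Longrightarrow\quad b_{j}(t)\leq b_{i}(t)+\theta_{i}\rho_{j}.
\label{hp:shield}
\end{equation}
Assume also that
\begin{equation}
\ep\sum_{j\in J}\frac{4^{j}}{\rho_{j}}>2T\Big(B_{0}+\sum_{j\in J}\theta_{j}\Big).
\label{hp:many}
\end{equation}
Then $Y_{j}(T)<\ep 4^{j}$ for at least one $j\in J$.
\end{lemma}

\begin{proof}
Suppose not. Let $t_{j}\leq T$ be the first time at which $Y_{j}=\ep 4^{j}$, and let $U(t):=\{j\in J:t<t_{j}\}$. For $j\in U(t)$ we set $w_{j}(t):=B_{0}$ if $j$ is the least element of $U(t)$, and $w_{j}(t):=\theta_{i}$ if $i$ is the element that precedes $j$ in $U(t)$. In both cases
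\[
b_{j}(t)\leq\sum_{i\in U(t),\ i<j}b_{i}(t)+\rho_{j}w_{j}(t)\qquad\forall t\in[0,t_{j}).
\]
We integrate over $[0,t_{j})$. The term $b_{i}$ is present only for $t<t_{i}$, so it contributes at most $\ep 4^{i}$. Since $\sum_{i<j}4^{i}\leq 4^{j}/3$, we obtain
\[
\frac{2\ep}{3}\cdot\frac{4^{j}}{\rho_{j}}\leq\int_{0}^{t_{j}}w_{j}(t)\,dt.
\]
For fixed $t$, distinct elements of $U(t)$ have distinct predecessors, and hence
\[
\sum_{j\in U(t)}w_{j}(t)\leq B_{0}+\sum_{i\in J}\theta_{i}.
\]
Summing the previous inequality over $j$, we contradict (\ref{hp:many}).
\end{proof}

\step{High-frequency components of admissible solutions}

We claim that every admissible solution satisfies
\begin{equation}
\tau_{\rho}(t)^{1/2}\leq C\Big(\tau_{\rho}(0)^{1/2}+\int_{0}^{T}|Q_{\rho}f|\Big)\exp\Big(C\int_{0}^{t}a_{\rho}\Big).
\label{est:tail}
\end{equation}
The modified Hamiltonian of~\cite{GG} is $|r'|^{2}+M(\varphi+\psi)-M(\varphi)$, and we cannot differentiate it along a weak solution. As in the usual weak-strong uniqueness arguments, we work with the majorant provided by the energy inequality, namely
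\[
F(t):=E(0)+2\int_{0}^{t}\langle f,u'\rangle-|s'(t)|^{2}-M(\varphi(t)).
\]
By (\ref{admissible}) we have
\[
F\geq|r'|^{2}+M(\varphi+\psi)-M(\varphi)\geq\mu_{1}\tau_{\rho},
\]
while $F(0)\leq\mu_{2}\tau_{\rho}(0)$. The function $F$ is absolutely continuous, and the equation for $s$ together with (\ref{basic}) gives
\[
F'=(c-q)\varphi'+2\langle Q_{\rho}f,r'\rangle\leq Ca_{\rho}F+C|Q_{\rho}f|F^{1/2}.
\]
Gronwall's lemma yields (\ref{est:tail}).

\step{Differences between low-frequency components}

Let $u$ and $\tilde u$ be admissible solutions with forcing terms $g$ and $\tilde g$. We mark with a tilde the quantities related to $\tilde u$, and we denote by $\bar\tau$ the maximum of $\tau_{\rho}+\tilde\tau_{\rho}$ on $[0,T]$. We claim that $z:=s-\tilde s$ satisfies
\begin{equation}
\|z(t)\|\leq C\Big(\|z(0)\|+\bar\tau+\int_{0}^{T}|g-\tilde g|\Big)\exp\Big(C\int_{0}^{T}(a_{\rho}+\tilde a_{\rho})\Big).
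\label{est:diff}
\end{equation}
Indeed, $z$ solves
\[
z''+qAz=(q-c)As-(q-\tilde c)A\tilde s+P_{\rho}(g-\tilde g),
\]
where
\[
|q-c|\leq L\bar\tau,\qquad|q-\tilde c|\leq L\left(2B\|z\|+\bar\tau\right),\qquad|As|\leq a_{\rho},\qquad|A\tilde s|\leq\tilde a_{\rho}.
\]
Moreover $|q'|\leq Ca_{\rho}$ almost everywhere. Thus the energy $G:=|z'|^{2}+q|A^{1/2}z|^{2}$, which is equivalent to $\|z\|^{2}$, satisfies
\[
G'\leq C(a_{\rho}+\tilde a_{\rho})\left(G^{1/2}+\bar\tau\right)G^{1/2}+2|g-\tilde g|\,G^{1/2}.
\]
Gronwall's lemma applied to $G^{1/2}+\bar\tau$ gives (\ref{est:diff}).

\step{Conclusion}

We set $\ell_{k}:=2^{k+1}$ and $\eta_{k}:=\min\{1,\ell_{k}^{-1}\log^{+}(1/R_{T}(\ell_{k}))\}$. Since $R_{T}$ is nonincreasing, (\ref{hp:log}) implies (\ref{hp:seq}). Lemma~\ref{lemma:select} provides a nondecreasing sequence $\{\rho_{j}\}$ with
\[
R_{T}(\rho_{j})\leq\exp(-4^{j}),\qquad\qquad\sum_{j}4^{j}/\rho_{j}=+\infty.
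\]
Let $C_{0}\geq 1$ be a constant for which both (\ref{est:tail}) and (\ref{est:diff}) hold, and set
\[
\ep:=\frac{1}{8C_{0}},\qquad\quad\theta_{j}:=6C_{0}\exp\Big(-\frac{3}{8}\,4^{j}\Big),\qquad\quad B_{0}:=2B.
\]
Since $\sum\theta_{j}$ converges, for every $j_{0}$ there exists $j_{1}$ such that (\ref{hp:many}) holds for $J=\{j_{0},\ldots,j_{1}\}$.

We say that an admissible solution $u$ with forcing term $g$ is \emph{close} if
\[
\|(u(0)-u_{0},u'(0)-u_{1})\|+\int_{0}^{T}|g-f|\leq\exp(-4^{j_{1}}/2).
\]
In this case $\tau_{\rho_{j}}(0)^{1/2}+\int_{0}^{T}|Q_{\rho_{j}}g|\leq 3\exp(-4^{j}/2)$ for every $j\in J$.

Let $u$ and $\tilde u$ be two close solutions, and let $b_{j}:=a_{\rho_{j}}+\tilde a_{\rho_{j}}$. From (\ref{est:tail}) we see that
\begin{equation}
Y_{j}(t)<\ep 4^{j}\quad\Longrightarrow\quad\tau_{\rho_{j}}(t)^{1/2}+\tilde\tau_{\rho_{j}}(t)^{1/2}\leq\theta_{j}.
\label{standing}
\end{equation}
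Together with (\ref{a-split}), this proves (\ref{hp:shield}). By Lemma~\ref{lemma:barriers} there exists $j\in J$ with $Y_{j}(T)<\ep 4^{j}$. For $\rho=\rho_{j}$, both tails are bounded by (\ref{standing}) on the whole interval $[0,T]$, and (\ref{est:diff}) gives $\|z(t)\|\leq C\theta_{j}\exp(4^{j}/8)$. Hence any two close solutions satisfy
\begin{equation}
\|u(t)-\tilde u(t)\|\leq C\exp(-4^{j_{0}}/4)\qquad\forall t\in[0,T].
\label{est:close}
\end{equation}
The difference $|u(t)-\tilde u(t)|$ is then controlled by integrating in time.

For every $j_{0}$ the Galerkin solutions are eventually close. Therefore they form a Cauchy sequence in $C^{0}([0,T],D(A^{1/2}))\cap C^{1}([0,T],H)$, for every $T$. The equation and the energy equality pass to the limit, which proves~(1). Statements~(2) and~(3) follow from (\ref{est:close}) as well, because $j_{0}$ is arbitrary.
\qed

\section{Proof of Proposition~\ref{prop:opt}}

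We glue rescaled copies of the connection, following the idea of~\cite{GG-road}. Let $\beta:=\sqrt{\nu}$, and let $E_{*}>0$ be the constant value of $(x')^{2}+(y')^{2}+M(x^{2}+\nu y^{2})$. Both $x$ and $y$ are bounded. Neither vanishes identically, for otherwise the decay of the other would give $E_{*}=0$. By Sturm's comparison theorem, there exists $S_{*}$ such that each of them has a zero with positive derivative in every interval of length $S_{*}$.

Given $S\geq 1$, we choose such a zero $t_{-}\in[-S-S_{*},-S]$ for $x$, and such a zero $t_{+}\in[S,S+S_{*}]$ for $y$. By the exponential decay and the conservation of $E_{*}$, there exists $\vartheta>0$ such that $(x,y,x',y')$ is within $O(\exp(-\vartheta S))$ of $(0,0,\sqrt{E_{*}},0)$ at time $t_{-}$, and of $(0,0,0,\sqrt{E_{*}})$ at time $t_{+}$. We modify $(x,y)$ in $[t_{-},t_{-}+1]$ and in $[t_{+}-1,t_{+}]$, by $O(\exp(-\vartheta S))$ in the $C^{2}$ norm, so that these two values are attained exactly.

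After this modification, the function
\[
t\mapsto\beta^{-k}\left(x(\beta^{k}t)e_{k}+y(\beta^{k}t)e_{k+1}\right)
\]
goes from the state $(0,\sqrt{E_{*}}\,e_{k})$ to the state $(0,\sqrt{E_{*}}\,e_{k+1})$ in a time not exceeding $2(S+S_{*})\beta^{-k}$. It solves (\ref{eqn}) with a forcing term in the span of $e_{k}$ and $e_{k+1}$, whose $L^{1}$ norm is $O(\exp(-\vartheta S))$ uniformly in $k$. For the $k$-th piece we take
\[
S=S_{k}:=C_{1}\left(k+1-\log\Theta(\beta^{k+1})\right),
\]
with $C_{1}\geq 1$ so large that this norm is at most $2^{-k-1}\Theta(\beta^{k+1})$.

We concatenate the pieces for $k\geq 0$. The assumption on $\Theta$ implies that $\sum\beta^{-k}S_{k}$ converges, so the total time $T_{\infty}$ is finite. We set $f(t):=0$ for $t\geq T_{\infty}$. For $\rho\geq 1$ we have $R(\rho)=0$, and $Q_{\rho}f$ vanishes on the pieces with $\beta^{k+1}\leq\rho$. Hence $R_{T}(\rho)\leq\Theta(\rho)^{2}\leq\Theta(\rho)$.

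If $T<T_{\infty}$, the restriction of $f$ to $[0,T]$ has finitely many components. By Theorem~\ref{thm:qa}, the function that we constructed is the only admissible solution on $[0,T]$. Its derivative equals $\sqrt{E_{*}}\,e_{k}$ along a sequence of times that tends to $T_{\infty}$, so it has no extension in $C^{1}([0,T_{\infty}],H)$.
\qed

\section{Proof of Theorem~\ref{thm:gap}}\label{sec:gap}

From now on $f=0$. We keep the notation of section~\ref{sec:qa}, and we write $\tau_{n,\rho}$ for the tail of the Galerkin solution $u_{n}$.

\step{Reduction to uniform smallness of tails}

The following compactness argument is also the one used in~\cite[Section~6]{CKV}.

\begin{lemma}\label{lemma:compact}
A global conservative solution exists provided that
\begin{equation}
\lim_{\rho\to+\infty}\ \sup_{n}\ \max_{t\in[0,T]}\tau_{n,\rho}(t)=0\qquad\forall T>0.
\label{tight}
\end{equation}
\end{lemma}

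\begin{proof}
By (\ref{basic}), $|A^{1/2}u_{n}|^{2}$ differs by at most $\tau_{n,\rho}$ from a function with Lipschitz constant $2B^{2}\rho$. Thus the coefficients $m(|A^{1/2}u_{n}|^{2})$ are equicontinuous on bounded intervals, and a subsequence converges locally uniformly. For fixed $\rho$ and $n\geq\rho$, the functions $P_{\rho}u_{n}$ solve linear equations with these coefficients, with the same bounded operator, and with the same data. Therefore they converge along the subsequence. By (\ref{tight}), also $u_{n}$ converges in the energy space, locally uniformly in time. The limit is a conservative solution.
\end{proof}

In the rest of this section we deal with a Galerkin solution and we drop the index $n$. The constants depend only on $m$, $B$ and $\gamma$, unless otherwise stated.

\step{Approximate solutions to a Riccati equation}

Fix $\rho\geq 3$. Let $\Lambda$ be the restriction of $\rho^{-1}A^{1/2}$ to $P_{\rho}H$, whose norm is at most $1$. For $z=(z_{1},z_{2})\in(P_{\rho}H)^{2}$ we set
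\[
q(z):=m(|z_{1}|^{2}),\qquad X(z):=(\Lambda z_{2},-q(z)\Lambda z_{1}),\qquad\Lie h(z):=Dh(z)[X(z)].
\]
We note that $|\Lie h(z)|\leq C|Dh(z)|\cdot|\Lambda z|$ when $|z|\leq B$.

\begin{lemma}\label{lemma:riccati}
Let $m$ and $\gamma$ be as in Theorem~\ref{thm:gap}. For every $x\geq 1$ there exists a complex valued function $h=h_{x}$ of class $C^{1}$ on the ball $\{|z|\leq B\}$, depending measurably on $x$, such that
\begin{gather}
\IM h\geq\frac{\sqrt{\mu_{1}}}{2},\qquad|h|+|Dh|\leq C,\qquad|h-i\sqrt{q}|\leq C\frac{|\Lambda z|}{x},
\label{ric:1}\\
\Big|q+h^{2}+\frac{1}{x}\Lie h\Big|\leq C\frac{|\Lambda z|}{x}\,\gamma(x).
\label{ric:2}
\end{gather}
\end{lemma}

\begin{proof}
We use the classical WKB iteration, with the principal square root:
\[
h^{(0)}:=i\sqrt{q},\qquad\qquad h^{(k+1)}:=i\sqrt{q+x^{-1}\Lie h^{(k)}}.
\]
Setting $\Delta_{0}:=h^{(0)}$ and $\Delta_{k}:=h^{(k)}-h^{(k-1)}$, we have the identities
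\begin{gather}
\Delta_{k+1}=-\frac{x^{-1}\Lie\Delta_{k}}{h^{(k+1)}+h^{(k)}},
\label{ric:rec}\\
q+(h^{(k)})^{2}+\frac{1}{x}\Lie h^{(k)}=\frac{1}{x}\Lie\Delta_{k},
\qquad\quad
h^{(k+1)}-h^{(0)}=-\frac{x^{-1}\Lie h^{(k)}}{h^{(k+1)}+h^{(0)}}.
\nonumber
\end{gather}
By the last two identities, $h:=h^{(N)}$ has the required properties as soon as, on the ball,
\begin{equation}
\IM h^{(k)}\geq\frac{\sqrt{\mu_{1}}}{2}\ \text{ and }\ |h^{(k)}|+|Dh^{(k)}|\leq C\ \text{ for }k\leq N,
\qquad|D\Delta_{N}|\leq C\gamma(x).
\label{ric:goal}
\end{equation}

Assume first that $m$ is of class $C^{p+1}$. Then $q$ and $X$ are bounded in $C^{p+1}$ on the ball of radius $B+1$, uniformly in $\rho$. Let $x$ be larger than a suitable constant $x_{0}$. By induction on $k\leq p$, the real part of each radicand is at least $\mu_{1}/2$, the function $h^{(k)}$ is bounded in $C^{p+1-k}$, and by (\ref{ric:rec}) the norm of $\Delta_{k}$ in $C^{p+1-k}$ is at most $Cx^{-k}$. Since $\RE\sqrt{w}\geq\sqrt{\RE w}$, we obtain (\ref{ric:goal}) with $N=p$. For $x\leq x_{0}$ we take $N=0$.

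Assume now that $m$ is analytic. We stop the iteration after a number of steps proportional to $x$, as in Neishtadt's averaging theorem~\cite{Neishtadt}. We complexify $(P_{\rho}H)^{2}$, extending $|z_{1}|^{2}$ as a quadratic form, and we call $U_{d}$ the complex neighborhood of radius $d$ of the real ball $\{|z|\leq B\}$. There exist $d>0$ and $C_{1}$, depending only on $m$ and $B$, such that on $U_{2d}$ the maps $q$ and $X$ are holomorphic and
\[
\RE q\geq\mu_{1}/2,\qquad\quad|X|\leq C_{1},\qquad\quad|h^{(0)}|\leq C_{1}.
\]
We set $K:=8C_{1}^{2}/\mu_{1}+2C_{1}/\sqrt{\mu_{1}}$ and $N:=\lfloor dx/K\rfloor$. We claim that, for $k\leq N$, the function $h^{(k)}$ is holomorphic on $V_{k}:=U_{2d-kK/x}$, and that on this set
\[
\IM h^{(k)}\geq\sqrt{\mu_{1}}/2,\qquad\qquad|\Delta_{k}|\leq C_{1}2^{-k}.
\]
This is true for $k=0$. If it is true up to some $k<N$, then Cauchy's estimate gives $|x^{-1}\Lie\Delta_{l}|\leq C_{1}^{2}2^{-l}/K$ on $V_{k+1}$ for every $l\leq k$. Summing over $l$, we find $|x^{-1}\Lie h^{(k)}|\leq\mu_{1}/4$. Hence the next radicand has real part at least $\mu_{1}/4$, which gives the first inequality. The second one follows from (\ref{ric:rec}), whose denominator has modulus at least $\sqrt{\mu_{1}}$.

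Since $V_{N}\supseteq U_{d}$, one more application of Cauchy's estimate shows that $|D\Delta_{k}|\leq C_{1}2^{-k}/d$ on the real ball. This proves (\ref{ric:goal}) for all $\kappa\leq\kappa_{0}:=\min\{1,(d\log 2)/K\}$.
\end{proof}

\step{The action of a single component}

Let $z(t):=(A^{1/2}s(t),s'(t))$ and $\delta:=c-q$. Then
\[
z'=\rho X(z)-\rho\,\delta\cdot(0,\Lambda z_{1}),\qquad\qquad\rho|\Lambda z|=a_{\rho}.
\]
Consider a component $v(t):=u(t,\xi)$ with frequency $\lambda>\rho$, so that $v''+c\lambda^{2}v=0$. We write $\gamma$ for $\gamma(\lambda/\rho)$, and we set
\[
\E:=(v')^{2}+\lambda^{2}v^{2},\qquad h(t):=h_{\lambda/\rho}(z(t)),\qquad\zeta:=v'-\lambda hv,\qquad I:=\frac{|\zeta|^{2}}{\IM h}.
\]
Since $v$ is real, (\ref{ric:1}) shows that $\E/C\leq I\leq C\E$. By Lemma~\ref{lemma:riccati} and the equation for $z$, the function $\Gamma:=c+h^{2}+h'/\lambda$ satisfies
\begin{equation}
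\lambda|\Gamma-\delta|\leq Ca_{\rho}(\gamma+|\delta|).
\label{est:Gamma}
\end{equation}
From the identities
\[
\zeta'=-\lambda h\zeta-\lambda^{2}\Gamma v,\qquad\qquad(\IM h)'=\lambda\left(\IM\Gamma-2\RE h\cdot\IM h\right),
\]
we deduce that
\[
I'=-\frac{2\lambda^{2}v\RE(\Gamma\bar\zeta)}{\IM h}-\frac{\lambda\IM\Gamma}{\IM h}\,I.
\]
Here we replace $\Gamma$ by the real number $\delta$, using (\ref{est:Gamma}). Then we replace $\RE\zeta/\IM h$ by $v'/\sqrt{q}$; by (\ref{ric:1}) these two quantities differ by at most $Ca_{\rho}\E^{1/2}/\lambda$. Recalling that $|\delta|\leq L\tau_{\rho}$, we arrive at
\begin{equation}
\Big|I'+\frac{\delta}{\sqrt{q}}\,(\lambda^{2}v^{2})'\Big|\leq Ca_{\rho}(\gamma+\tau_{\rho})\,\E.
\label{est:I}
\end{equation}
Since $|(\lambda^{2}v^{2})'|\leq\lambda\E$ and $a_{\rho}\leq B\lambda$, a first consequence is that
\begin{equation}
\E(t)\leq C\E(0)\exp\Big(C\gamma\int_{0}^{t}a_{\rho}+C\lambda\int_{0}^{t}\tau_{\rho}\Big).
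\label{est:mode}
\end{equation}

\step{The action of the whole tail}

Estimate (\ref{est:mode}) is of no use when $\lambda$ is very large. However, the integral over $\{\lambda>\rho\}$ of the term with $\delta$ in (\ref{est:I}) is $\delta\psi'/\sqrt{q}$, and this is almost an exact derivative. Indeed, let
\[
W:=M(\varphi+\psi)-M(\varphi)-m(\varphi)\psi.
\]
Since $m$ is of class $C^{2}$, we have $|W|\leq C\psi^{2}$ and
\[
|W'-\delta\psi'|=|\varphi'|\cdot|m(\varphi+\psi)-m(\varphi)-m'(\varphi)\psi|\leq Ca_{\rho}\psi^{2}.
\]
We define
\[
\mathcal{J}:=\int_{\{\lambda>\rho\}}I\,d\xi+\frac{W}{\sqrt{q}}.
\]
We can differentiate under the integral because only bounded frequencies are involved. The terms $\delta\psi'/\sqrt{q}$ cancel, and we obtain
\begin{equation}
|\mathcal{J}'|\leq Ca_{\rho}\Big(\tau_{\rho}^{2}+\int_{\{\lambda>\rho\}}\gamma\,\E\,d\xi\Big).
\label{est:J}
\end{equation}
Moreover, there exists a constant $\tau_{*}>0$ such that
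\begin{equation}
\tau_{\rho}\leq\tau_{*}\quad\Longrightarrow\quad\tau_{\rho}/C\leq\mathcal{J}\leq C\tau_{\rho}.
\label{J-equiv}
\end{equation}

\step{Resistance of one barrier}

\begin{lemma}\label{lemma:one}
For all $T>0$ and $K>0$ there exist positive constants $\ep$, $K_{1}$, $b_{*}$ with the following property. Let $b_{*}\leq b\leq\rho$ and $b\leq\omega\leq\rho^{*}$. Assume that the datum has no component with $\max\{\rho,\omega\}<\lambda\leq\rho^{*}$, and that
\begin{equation}
\int_{\{\lambda>\rho\}}\exp\big(b\,\gamma(\lambda/\rho)\big)\,\E_{0}\,d\xi\leq\frac{K}{\omega}.
\label{hp:one}
\end{equation}
Then, for every Galerkin solution and every $t\in[0,T]$,
\[
\int_{0}^{t}a_{\rho}\leq\ep b\quad\Longrightarrow\quad\tau_{\rho}(t)\leq\frac{K_{1}}{\omega}.
\]
\end{lemma}

\begin{proof}
We choose $K_{1}\geq K$ below, and then we take $b_{*}:=\max\{3,2K_{1}/\tau_{*}\}$. Since $\tau_{\rho}(0)\leq K/\omega$, a continuity argument allows us to assume that $\tau_{\rho}\leq 2K_{1}/\omega$ on $[0,t]$. In particular (\ref{J-equiv}) applies on this interval. We estimate the integral in (\ref{est:J}) in three regions.

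If $\rho<\lambda\leq\omega$, then $\lambda\tau_{\rho}\leq 2K_{1}$. If $C\ep\leq 1/2$, from (\ref{est:mode}) we deduce that
\[
\gamma\,\E\leq C\exp(2CK_{1}T)\,\gamma\exp(b\gamma/2)\,\E_{0}\leq\frac{2C}{b}\exp(2CK_{1}T)\exp(b\gamma)\,\E_{0}.
\]
The components with $\max\{\rho,\omega\}<\lambda\leq\rho^{*}$ vanish for all times. If $\lambda>\rho^{*}$, then $\gamma\leq 1/\rho$, and therefore $a_{\rho}\gamma\leq B$.

Using also (\ref{hp:one}) and $\tau_{\rho}^{2}\leq 4K_{1}^{2}/(b\omega)$, we conclude that
\[
\mathcal{J}'\leq C_{1}\mathcal{J}+C_{1}K_{2}\,\frac{a_{\rho}}{b\,\omega},
\qquad\text{where}\quad K_{2}:=K_{1}^{2}+K\exp(C_{1}K_{1}T).
\]
By Gronwall's lemma and (\ref{J-equiv}),
\[
\tau_{\rho}(t)\leq C_{2}\exp(C_{1}T)\,\frac{K+\ep K_{2}}{\omega}.
\]
The constants $C_{1}$ and $C_{2}\geq 1$ do not depend on $K_{1}$ or $\ep$. We can therefore set $K_{1}:=2C_{2}\exp(C_{1}T)K$, and then choose $\ep$ so small that also $\ep K_{2}\leq K$.
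\end{proof}

\step{Conclusion}

Fix $T>0$, and let $\{\rho_{j}\}$ be given by Lemma~\ref{lemma:select}. For large $j$ we apply Lemma~\ref{lemma:one} with $\rho=\rho_{j}$ and $b=4^{j}$. Under assumption (\ref{hp:weighted}) we take $\omega=\rho_{j}^{*}$. Under assumption (\ref{hp:true-gap}) we take $\omega=4^{j}$, and we observe that $b\gamma\leq 1$ for $\lambda>\rho_{j}^{*}$. In both cases (\ref{hp:one}) holds with a constant $K$ that does not depend on $j$. Hence
\[
\int_{0}^{t}a_{\rho_{j}}\leq\ep 4^{j}\quad\Longrightarrow\quad\tau_{\rho_{j}}(t)^{1/2}\leq\theta_{j}:=K_{1}^{1/2}\,2^{-j}.
\]
By (\ref{a-split}), the functions $b_{j}:=a_{\rho_{j}}$ satisfy (\ref{hp:shield}).

Given a large $j_{0}$, we choose $j_{1}$, independent of $n$, such that (\ref{hp:many}) holds for $J=\{j_{0},\ldots,j_{1}\}$ and $B_{0}=B$. For each $n$, Lemma~\ref{lemma:barriers} provides an index $j\in J$ for which the implication above applies on the whole interval $[0,T]$. Since tails are nonincreasing in $\rho$, it follows that
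\[
\tau_{n,\rho}(t)\leq K_{1}4^{-j_{0}}\qquad\forall n,\quad\forall\rho\geq\rho_{j_{1}},\quad\forall t\in[0,T].
\]
This proves (\ref{tight}), and Lemma~\ref{lemma:compact} completes the proof.
\qed

\section{Proof of Theorem~\ref{thm:lac}}\label{sec:lac}

Again we have to prove (\ref{tight}). The Galerkin solutions do not change if we make $m$ constant on $[B^{2},+\infty)$. We can thus assume that $\mu_{1}\leq m\leq\mu_{2}$ and $\Lip(m)\leq L$ on the whole half-line. Let $\mathcal{G}$ be the set of functions $g:[0,+\infty)\to[\mu_{1},\mu_{2}]$ with $\Lip(g)\leq L+1$. All the constants below are uniform over $g\in\mathcal{G}$.

We rely on the adiabatic invariance of the area enclosed by a periodic orbit (see~\cite[Section~52]{Arnold}). We need it in a form that can be iterated arbitrarily many times with no loss of regularity.

\step{The frozen oscillator}

Given $g\in\mathcal{G}$ and $\sigma\geq 0$, we consider the system
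\begin{equation}
\dot x=y,\qquad\qquad\dot y=-g(\sigma+x^{2})x,
\label{frozen}
\end{equation}
which preserves
\begin{equation}
F:=y^{2}+\int_{\sigma}^{\sigma+x^{2}}g(s)\,ds.
\label{defn:F}
\end{equation}
Each level $F>0$ is a periodic orbit. We denote by $\Pi(\sigma,F)$ its period, by $\Ar(\sigma,F)$ the area that it encloses, and by $\bar g(\sigma,F)$ the time average of $g(\sigma+x^{2})$ along it. These functions are extended to $F=0$ by continuity.

\begin{lemma}\label{lemma:frozen}
The following statements hold for $\sigma\geq 0$, and for $F$ and $\alpha$ in a bounded subset of $[0,+\infty)$.
\begin{enumerate}
\item[(1)] The functions $\Pi$ and $\bar g$ are Lipschitz continuous, $2\pi/\mu_{2}\leq\Pi\leq 2\pi/\mu_{1}$, and
\begin{equation}
\partial_{F}\Ar=\frac{\Pi}{2},\qquad\qquad\partial_{\sigma}\Ar=-\frac{\Pi}{2}\,(\bar g-g(\sigma)).
\label{grad-A}
\end{equation}
In particular $F/C\leq\Ar\leq CF$, and the gradient of $\Ar$ is bounded and Lipschitz continuous.
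\item[(2)] Define $F_{\alpha}(\sigma)$ by $\Ar(\sigma,F_{\alpha}(\sigma))=\alpha$, and set $g^{\alpha}(\sigma):=\bar g(\sigma,F_{\alpha}(\sigma))$. Then $\mu_{1}\leq g^{\alpha}\leq\mu_{2}$, and
\begin{equation}
\Lip(g^{\alpha})\leq\Lip(g)+C\alpha,\qquad\quad|\bar g(\sigma,F)-g^{\alpha}(\sigma)|\leq C|\Ar(\sigma,F)-\alpha|.
\label{g-alpha}
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
The orbit is parametrized by $x=\sqrt{F}\,w$, where
\[
\ddot w=-g(\sigma+Fw^{2})w,\qquad w(0)=0,\qquad\dot w(0)=1.
\]
This problem makes sense also for $F=0$. We have $\dot w^{2}+\mu_{1}w^{2}\leq 1\leq\dot w^{2}+\mu_{2}w^{2}$. By Gronwall's lemma, $(w,\dot w)$ is a Lipschitz continuous function of time, $\sigma$ and $F$ on bounded time intervals. The polar angle of $(\dot w,w)$ increases at a rate between $\mu_{1}$ and $\mu_{2}$, and $\Pi$ is the time at which it reaches $2\pi$. This proves the claims about $\Pi$. From the formula
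\[
\bar g(\sigma,F)=\int_{0}^{1}g\left(\sigma+Fw(\Pi s)^{2}\right)ds
\]
we see that $\bar g$ is Lipschitz continuous, and more precisely that
\begin{equation}
|\bar g(\sigma,F)-g(\sigma)|\leq CF,\qquad|\bar g(\sigma_{1},F)-\bar g(\sigma_{2},F)|\leq\Lip(g)(1+CF)|\sigma_{1}-\sigma_{2}|.
\label{g-bar}
\end{equation}

The right-hand side of (\ref{defn:F}) is of class $C^{1}$. Its gradient in $(x,y)$ has norm equal to twice the speed of the orbit, and its derivative in $\sigma$ is $g(\sigma+x^{2})-g(\sigma)$. Thus the first variation of the enclosed area is
\[
d\Ar=\frac{1}{2}\int_{0}^{\Pi}\left\{dF-\left(g(\sigma+x^{2})-g(\sigma)\right)d\sigma\right\}dt,
\]
which is (\ref{grad-A}).

Finally, $F_{\alpha}\leq C\alpha$, and by (\ref{grad-A}) and (\ref{g-bar}) also $|F_{\alpha}'|=|\bar g-g|\leq C\alpha$. Together with (\ref{g-bar}), this gives the first estimate in (\ref{g-alpha}). The second one holds because $\partial_{F}\Ar$ is bounded from below.
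\end{proof}

\step{Averaging out one component}

Fix $T>0$; the constants may now depend also on $T$. We consider a Galerkin solution, with components $v_{i}:=\langle u,e_{i}\rangle$, and we set $\varphi_{k}:=\sum_{i\leq k}\lambda_{i}^{2}v_{i}^{2}$. For a given $k$ with $\lambda_{k-1}\geq 1$ we write
\[
\lambda:=\lambda_{k},\qquad\ell:=\lambda_{k-1},\qquad x:=\lambda v_{k},\qquad y:=v_{k}',\qquad\sigma:=\varphi_{k-1}.
\]
Since $\sigma''=2\sum_{i<k}\lambda_{i}^{2}\left((v_{i}')^{2}-c\lambda_{i}^{2}v_{i}^{2}\right)$, we have
\begin{equation}
x'=\lambda y,\qquad y'=-\lambda cx,\qquad|\sigma'|\leq C\ell,\qquad|\sigma''|\leq C\ell^{2}.
\label{slow-fast}
\end{equation}

\begin{lemma}\label{lemma:step}
Let $g\in\mathcal{G}$ and $0\leq\ep\leq 1/\lambda$, and assume that
\[
\Big|\int_{0}^{t}\left(c-g(\varphi_{k})\right)\Big|\leq\ep\qquad\forall t\in[0,T].
\]
Define $F(t)$ by (\ref{defn:F}), and set $\alpha(t):=\Ar(\sigma(t),F(t))$. Then
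\[
|\alpha(t)-\alpha(0)|+\Big|\int_{0}^{t}\big(c-g^{\alpha(0)}(\varphi_{k-1})\big)\Big|\leq C\Big(\lambda^{2}\ep+\frac{\ell^{2}}{\lambda}\Big)\qquad\forall t\in[0,T].
\]
\end{lemma}

\begin{proof}
Let $\chi(t)$ be the integral in the assumption, so that $c=g(\sigma+x^{2})+\chi'$. We set
\[
d_{0}:=\lambda\ep+\frac{\ell}{\lambda},\qquad\qquad d_{1}:=\lambda^{2}\ep+\frac{\ell^{2}}{\lambda},
\]
and we note that $\ep$, $1/\lambda$ and $d_{0}$ do not exceed $d_{1}$.

Fix a time $t_{0}$, and let $\sigma_{0}$, $F_{0}$, $\Pi_{0}$, $\bar g_{0}$ be the values of $\sigma$, $F$, $\Pi$, $\bar g$ at that time. We work on the interval $S:=[t_{0},t_{0}+\Pi_{0}/\lambda]\cap[0,T]$, which we call complete if its length is $\Pi_{0}/\lambda$. By (\ref{slow-fast}) we have $|x'|+|(x^{2})'|\leq C\lambda$ and $|(x^{2})''|\leq C\lambda^{2}$. Integrating by parts, we find that
\begin{equation}
\Big|\lambda\int_{t_{0}}^{t}\chi'x\Big|+\Big|\int_{t_{0}}^{t}\chi'\,(x^{2})'\Big|\leq C\lambda\ep\qquad\forall t\in S.
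\label{parts}
\end{equation}
Since $|\sigma-\sigma_{0}|\leq C\ell/\lambda$ on $S$, it follows that
\[
y(t)=y(t_{0})-\lambda\int_{t_{0}}^{t}g(\sigma_{0}+x^{2})x+O(d_{0}).
\]
By Gronwall's lemma, on $S$ the pair $(x,y)$ is within $O(d_{0})$ of the solution to (\ref{frozen}) with parameter $\sigma_{0}$ and the same starting point, evaluated at time $\lambda(t-t_{0})$. If $S$ is complete, this implies that
\begin{equation}
\int_{S}\left(g(\sigma+x^{2})-\bar g_{0}\right)dt=O(d_{0}/\lambda).
\label{average}
\end{equation}

Next we compute
\[
F'=\sigma'\left(g(\sigma+x^{2})-g(\sigma)\right)-\chi'\,(x^{2})'.
\]
By (\ref{parts}), the oscillations of $\sigma$, $F$ and $\alpha$ on $S$ are $O(d_{0})$. If $S$ is complete, the increments $\Delta\sigma$ and $\Delta F$ across $S$ satisfy a sharper relation. Using (\ref{parts}), (\ref{average}) and $\sigma'=\sigma'(t_{0})+O(\ell^{2}/\lambda)$, we get
\[
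\Delta F=\left(\bar g_{0}-g(\sigma_{0})\right)\Delta\sigma+O\Big(\lambda\ep+\frac{\ell^{2}}{\lambda^{2}}+\frac{\ell d_{0}}{\lambda}\Big).
\]
Both this error and $d_{0}^{2}$ are $O(d_{1}/\lambda)$, because $\ell\leq\lambda$ and $\lambda\ep\leq 1$. From Taylor's formula and (\ref{grad-A}) we conclude that
\[
\Delta\alpha=\frac{\Pi_{0}}{2}\left\{\Delta F-\left(\bar g_{0}-g(\sigma_{0})\right)\Delta\sigma\right\}+O(d_{0}^{2})=O(d_{1}/\lambda).
\]

Starting from $t_{0}=0$, we cover $[0,T]$ with consecutive intervals of this kind. Every interval $[0,t]$ consists of at most $C\lambda$ complete intervals and part of one more. Therefore $|\alpha(t)-\alpha(0)|\leq Cd_{1}$.

By (\ref{g-alpha}), it follows that $\bar g_{0}=g^{\alpha(0)}(\sigma(t))+O(d_{1})$ on each interval. Summing (\ref{average}) over the complete intervals, and estimating the remaining part by $C/\lambda$, we obtain
\[
\int_{0}^{t}\big(g(\sigma+x^{2})-g^{\alpha(0)}(\sigma)\big)=O(d_{1}).
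\]
It remains to add $\chi(t)$, which is also $O(d_{1})$.
\end{proof}

\step{Conclusion}

Let $\E_{k}(t):=v_{k}'(t)^{2}+\lambda_{k}^{2}v_{k}(t)^{2}$. For every $g\in\mathcal{G}$, the area $\alpha(t)$ in Lemma~\ref{lemma:step} lies between $\E_{k}(t)/C$ and $C\E_{k}(t)$. In particular there exists a constant $C_{1}$ such that
\begin{equation}
\Lip\big(g^{\alpha(0)}\big)\leq\Lip(g)+C_{1}\E_{k}(0).
\label{lip-step}
\end{equation}
We set $\ep_{k}:=\lambda_{k}^{-8/3}$. If $C$ is the constant of Lemma~\ref{lemma:step}, the assumption on the spectrum implies that, for large $k$,
\begin{equation}
C\Big(\lambda_{k}^{2}\ep_{k}+\frac{\lambda_{k-1}^{2}}{\lambda_{k}}\Big)\leq C\left(\lambda_{k-1}^{-10/3}+\lambda_{k-1}^{-3}\right)\leq\ep_{k-1}.
\label{eps-step}
\end{equation}
We fix $k_{0}$ such that $\lambda_{k_{0}+1}>\lambda_{k_{0}}\geq 1$, estimate (\ref{eps-step}) holds for all $k>k_{0}$, and $C_{1}R(\lambda_{k_{0}})\leq 1$.

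Consider a Galerkin solution with components $v_{1},\ldots,v_{N}$, where $N>k_{0}$. By backward induction on $k=N,\ldots,k_{0}$ we construct functions $g_{k}\in\mathcal{G}$ such that
\[
\Lip(g_{k})\leq L+C_{1}\sum_{i=k+1}^{N}\E_{i}(0),
\qquad\quad
\Big|\int_{0}^{t}\left(c-g_{k}(\varphi_{k})\right)\Big|\leq\ep_{k}\quad\forall t\in[0,T].
\]
We start with $g_{N}:=m$, for which the integral vanishes. Given $g_{k}$ with $k>k_{0}$, we apply Lemma~\ref{lemma:step} with $g=g_{k}$ and $\ep=\ep_{k}$, and we set $g_{k-1}:=g_{k}^{\alpha(0)}$. The two required estimates follow from (\ref{lip-step}) and (\ref{eps-step}). The choice of $k_{0}$ guarantees that $g_{k-1}\in\mathcal{G}$.

The same application of the lemma gives $|\alpha(t)-\alpha(0)|\leq\ep_{k-1}$, and hence
\[
\E_{k}(t)\leq C\left(\E_{k}(0)+\ep_{k-1}\right)\qquad\forall k>k_{0},\quad\forall t\in[0,T],
\]
where $C$ and $k_{0}$ do not depend on $N$. Since the datum has finite energy and $\sum_{k\geq k_{0}}\ep_{k}$ converges, this proves (\ref{tight}). We conclude by Lemma~\ref{lemma:compact}.
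\qed

\section{Final comments}\label{sec:final}

\step{Arbitrary data}

We do not decide whether the unforced equation has a global conservative solution for every operator and every datum of finite energy. Theorem~\ref{thm:lac} gives a positive answer only for lacunary spectra, and we do not claim that the exponent $5$ is optimal.

\step{Optimality}

Proposition~\ref{prop:opt} needs a forcing term, so it does not show that (\ref{hp:log}) is optimal when $f=0$. In Theorem~\ref{thm:gap}, the requirement that the tail beyond a gap at $\rho$ be of order $1/\rho$ comes from the quadratic term in (\ref{est:J}). Longer gaps do not reduce this term, and we have not determined whether the requirement can be weakened.

\step{Uniqueness}

The solutions in Theorems~\ref{thm:gap} and~\ref{thm:lac} are obtained by compactness, and we do not prove that they are unique. Estimate (\ref{est:diff}) loses an exponential factor, which a polynomially small tail cannot compensate. In Theorem~\ref{thm:qa} the energy inequality is used in an essential way, and we make no claim about weak solutions that violate it.

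\begin{thebibliography}{99}

\bibitem{Arnold} V.~I.~Arnold. \emph{Mathematical Methods of Classical Mechanics}. Second edition, Springer, New York, 1989.

\bibitem{AP} A.~Arosio, S.~Panizzi. On the well-posedness of the Kirchhoff string. \emph{Trans. Amer. Math. Soc.} \textbf{348} (1996), 305--330.

\bibitem{Bernstein} S.~Bernstein. Sur une classe d'\'equations fonctionnelles aux d\'eriv\'ees partielles. \emph{Izv. Akad. Nauk SSSR Ser. Mat.} \textbf{4} (1940), 17--26.

\bibitem{CKV} L.~Campos, R.~Killip, M.~Vi\c{s}an. Existence and equicontinuity of solutions to the Kirchhoff--Pohozaev wave equation. arXiv:2608.25047.

\bibitem{GG-gap} M.~Ghisi, M.~Gobbino. Spectral gap global solutions for degenerate Kirchhoff equations. \emph{Nonlinear Anal.} \textbf{71} (2009), 4115--4124.

\bibitem{GG-qa} M.~Ghisi, M.~Gobbino. Kirchhoff equations from quasi-analytic to spectral-gap data. \emph{Bull. Lond. Math. Soc.} \textbf{43} (2011), 374--385.

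\bibitem{GG} M.~Ghisi, M.~Gobbino. Global solutions to the Kirchhoff equation with spectral gap data in the energy space. arXiv:2208.05400.

\bibitem{GG-road} M.~Ghisi, M.~Gobbino. A road map to the blow-up for a Kirchhoff equation with external force. arXiv:2211.06711.

\bibitem{GG-billiards} M.~Ghisi, M.~Gobbino. Billiards, refraction, and blow-up for Kirchhoff equations. arXiv:2609.14502.

\bibitem{H06} F.~Hirosawa. Global solvability for Kirchhoff equation in special classes of non-analytic functions. \emph{J. Differential Equations} \textbf{230} (2006), 49--70.

\bibitem{H15} F.~Hirosawa. A class of non-analytic functions for the global solvability of Kirchhoff equation. \emph{Nonlinear Anal.} \textbf{116} (2015), 37--63.

\bibitem{M02} R.~Manfrin. Global solvability to the Kirchhoff equation for a new class of initial data. \emph{Port. Math.} \textbf{59} (2002), 91--109.

\bibitem{M05} R.~Manfrin. On the global solvability of Kirchhoff equation for non-analytic initial data. \emph{J. Differential Equations} \textbf{211} (2005), 38--60.

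\bibitem{Neishtadt} A.~I.~Neishtadt. The separation of motions in systems with rapidly rotating phase. \emph{J. Appl. Math. Mech.} \textbf{48} (1984), 133--139.

\bibitem{Nishihara} K.~Nishihara. On a global solution of some quasilinear hyperbolic equation. \emph{Tokyo J. Math.} \textbf{7} (1984), 437--459.

\end{thebibliography}

\end{document}
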